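# Asymptotic fluctuation-dissipation ratios for observables of arbitrary order in critical Ising dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the asymptotic fluctuation-dissipation ratio $X^\infty$ of the Glauber-Ising chain quenched to $T_c=0$, for all local spin and defect observables outside an explicit degenerate set. The answer is governed by the order $n$ of the observable, the least number of domain walls it needs to be nonzero. For odd $n$, $X^\infty$ is finite and given by a closed formula; three adjacent walls, for example, give $X^\infty=-1$. For even $n\ge2$ the ratio generically diverges with the waiting time, with an amplitude that we find exactly. The known values $\frac12$ and $0$ are the cases $n\le1$, while at $n=3$ every real number occurs. For soft spins in any dimension we show that the effective temperatures of the spin and of the force add up to $2T$, provided the limits exist and the initial-slip exponent is nonzero.

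---

An aging system violates the fluctuation-dissipation theorem (FDT). The violation at widely separated times is measured by a number $X^\infty$, and $T_{\rm eff}=T/X^\infty$ is often read as the temperature of the slow modes [1]. This reading is useful only if $X^\infty$ does not depend on what is measured.

Mayer, Berthier, Garrahan and Sollich [2] tested this for Ising models quenched to criticality. In $d=1$ they found two values, $X^\infty=\frac12$ for spin observables and $X^\infty=0$ for defect observables. In $d=2$ their simulations suggested a single value near $0.34$. They left open the behavior of observables that require several domain walls at once.

Here we solve that problem for any number of walls. If $b$ denotes a wall indicator and $n$ is odd, we find for $n$ adjacent walls, without and with a neighboring spin as a factor,

$$X^\infty[b\cdots b]=-\frac{3(n-1)}{(n-2)(n+3)},\qquad X^\infty[s\,b\cdots b]=-\frac{n}{n^2+n-4}. \tag{1}$$

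The two values of Ref. [2] are thus the first terms of two infinite sequences, all later terms of which are negative.

Section I recalls the definitions and earlier results. Section II contains the solution for the chain, with technical steps in the appendices. Section III treats soft spins in $d\ge2$, and Sec. IV summarizes.

## I. FDT and the choice of observable

### A. Correlation and response functions

For observables $A$ and $B$, and a perturbation $-h(t)B$ of the Hamiltonian, let

$$C(t,t_w)=\langle A(t);B(t_w)\rangle,\qquad R(t,t_w)=T\,\frac{\delta\langle A(t)\rangle}{\delta h(t_w)}\Big|_{h=0}, \tag{2}$$

where the semicolon marks a connected average. The fluctuation-dissipation ratio (FDR) and its limits are

$$X(t,t_w)=\frac{R}{\partial_{t_w}C},\qquad X(\infty,t_w)=\lim_{t\to\infty}X(t,t_w),\qquad X^\infty=\lim_{t_w\to\infty}X(\infty,t_w). \tag{3}$$

For local $A$ and $B$ these are called incoherent functions. The coherent ones follow by summing $C$ and $R$ over all translates of $A$.

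### B. Earlier results

For the chain, $X^\infty=\frac12$ was obtained for a single spin in Ref. [3]. Reference [2] treated observables that reduce at leading order to one spin or one wall. Mayer and Sollich gave general expressions for multispin two-time functions [4], and used them to solve the case of a pair of walls [5]. They showed that such a pair violates FDT even at short time differences. To our knowledge, $X^\infty$ has not been determined for three or more walls. Negative FDRs are known in activated dynamics [6].

Our method builds on two known facts. One is the free-fermion, or Pfaffian, structure of the chain [7]. The other is that the density of $n$ nearby annihilating walkers is proportional to $t^{-n(n+1)/4}$ times a Vandermonde determinant [8].

In higher dimensions, Calabrese and Gambassi [9] found that $X^\infty$ depends on the observable at first order in $4-d$. Such a dependence also occurs in the spherical model [10]. Neither calculation controls the Ising case in $d=2$; see the review [11].

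### C. Motivations for this work

We ask which values $X^\infty$ can take, and what property of an observable selects its value. We also ask whether coherent and incoherent measurements agree, for which Ref. [11] calls for a proof. Finally, we look for a test of a unique $T_{\rm eff}$ in $d\ge2$ that needs no expansion parameter.

## II. The 1$d$ Ising model

We consider $\mathcal H=-\sum_i s_is_{i+1}$ on the infinite chain, started from independent unbiased spins. The flip rates are $w_i=1/(1+e^{\Delta_i\mathcal H/T})$. Here $\Delta_iO=O^i-O$, and $O^i$ is the value of $O$ after flipping $s_i$. At $T=0$ each spin copies each of its neighbors at rate $\frac12$.

As in Refs. [2,5], we take $h\to0$ before $T\to0$, so that the field enters through
$$T\partial_hw_i=w_i(1-w_i)\Delta_iB .$$
We write $\mathcal L=\sum_iw_i\Delta_i$, $P_\tau=e^{\tau\mathcal L}$ and $\tau=t-t_w$.

### A. General strategy for the calculations

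#### 1. Observables

An observable is local if it depends on finitely many spins. We call it a *spin observable* if it is odd under global spin reversal, and a *defect observable* if it is even. Every local observable is a sum of one of each, and mixed correlations and responses vanish.

Walls live at half-integers $y$, with indicators $b_y=\frac12(1-s_{y-1/2}s_{y+1/2})$. Consider the configuration that equals $+1$ far to the left and has walls exactly at $\mathbf y=(y_1<\dots<y_n)$. Let $f(\mathbf y)$ be the value of $B$ in it, and $s_i(\mathbf y)$ the value of spin $i$. From a defect observable we subtract a constant so that $f(\emptyset)=0$.

The *order* of $B$ is the least $n$ for which $f$ is not identically zero. All sums over $\mathbf y$ below are restricted to this $n$. They are finite, because a wall outside the support of $B$ leaves fewer than $n$ walls inside. With $\bar y$ the mean of the $y_a$, define

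$$V(\mathbf y)=\prod_{a<b}(y_b-y_a),\qquad \Sigma_B=\sum_{\mathbf y}fV,\qquad x_B=\frac1{\Sigma_B}\sum_{\mathbf y}fV\bar y . \tag{4}$$

We call $B$ *regular* if $\Sigma_B\ne0$. This excludes one hyperplane at each order. It holds whenever $f$ has a fixed sign on $n$-wall configurations, in particular for every product of wall indicators.

The results will involve one further finite sum. For a weight $\mu(i,\mathbf y)$, put

$$D[\mu]=\frac1{\Sigma_B}\sum_{\mathbf y}{\sum_i}'\mu(i,\mathbf y)\,s_i(\mathbf y)\,V(\mathbf y)\,\big[f(\mathbf y^i)-f(\mathbf y)\big]. \tag{5}$$

The primed sum runs over sites adjacent to exactly one wall. Flipping such a site moves that wall by one step and produces $\mathbf y^i$.

#### 2. Generating functions

By the Markov property, $R=\nu_R(P_\tau A)$ and $\partial_{t_w}C=\nu_C(P_\tau A)$, where

$$\nu_R(O)=\sum_i\langle w_i(1-w_i)\,\Delta_iB\,\Delta_iO\rangle,\qquad \nu_C(O)=\sum_i\big\langle w_i\,\Delta_iB\,(O^i-\langle O\rangle)\big\rangle . \tag{6}$$

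Averages without a time argument are taken at $t_w$. The second formula uses $\mathcal L(OB)-B\mathcal LO=\sum_iw_iO^i\Delta_iB$. Both functionals are finite signed measures with $\nu(1)=0$.

Introduce anticommuting variables $\psi_x$. For sites $\mathbf x=(x_1<\dots<x_k)$, write $\psi_{\mathbf x}=\psi_{x_1}\cdots\psi_{x_k}$ and $s_{\mathbf x}=s_{x_1}\cdots s_{x_k}$. We identify an antisymmetric function $u(\mathbf x)$ with the *form* $\sum_{\mathbf x}u(\mathbf x)\psi_{\mathbf x}$, and write $\wedge$ for the product of forms where confusion is possible. With $\iota=\sum_x\psi_x$ and $\omega=\sum_{x<x'}\psi_x\psi_{x'}$, set

$$Z_\nu=\sum_{\mathbf x}\nu(s_{\mathbf x})\psi_{\mathbf x},\qquad U_\nu=(1+\iota)e^{-\omega}Z_\nu . \tag{7}$$

Let $E_{\mathbf x}$ be the indicator that the spins at $x_1,\dots,x_k$ read $+,-,+,\dots$ Then

$$U_\nu(\mathbf x)=(-1)^{k(k-1)/2}\,2^k\,\nu(E_{\mathbf x}). \tag{8}$$

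To see this, note that a Pfaffian with all upper entries equal to one is one. Hence $(1+\iota)e^{\omega}$ is the product of the factors $1+\psi_x$ in increasing order, and $(1+\iota)e^{-\omega}$ is the product in decreasing order. Also, $Z_\nu$ is $\nu$ applied to the increasing product of the $1+s_x\psi_x$. Adding a site $x$ on the right therefore turns a term $u$ of degree $k$ into
$$(1+\psi_x)\,u\,(1+s_x\psi_x)=u+[1+(-1)^ks_x]\,\psi_xu ,$$
and Eq. (8) follows by induction.

When the spin at $x_a$ copies a neighbor, the argument $x_a$ of $E_{\mathbf x}$ moves by one step. If two arguments meet, the alternation is destroyed. Thus $U_\nu$ obeys the free heat equation in each argument:
$$U_{\nu P_\tau}=p_\tau U_\nu ,$$
where $p_\tau$ multiplies each Fourier mode $q$ by $e^{-\tau(1-\cos q)}$. The map $p_\tau$ respects products of forms and fixes $\iota$.

Since $Z=1$ initially, the state at time $t$ has $Z=e^{c_t}$, with $c_t=\omega+K_t$ and

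$$K_t(x,x')=-(p_t\omega)(x,x')=-\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,\sin[q(x'-x)]\cot\frac q2\;e^{-2t(1-\cos q)} . \tag{9}$$

For either functional in Eq. (6), define $Q$ by $Z_\nu=Qe^{c_{t_w}}$. Then

$$U_{\nu P_\tau}=(1+\iota)\,(p_\tau Q)\,e^{K_t}. \tag{10}$$

Now put $\epsilon=t^{-1/2}$ and $\xi=\epsilon x$. Call a form *smooth* if each of its coefficients is an antisymmetric function of the $\xi$'s that is infinitely differentiable in the $\xi$'s and $\epsilon$, down to $\epsilon=0$. In a form, $O(\epsilon^j)$ means $\epsilon^j$ times a smooth form. For example,
$$K_t=\kappa+O(\epsilon^2),\qquad \kappa(\xi,\xi')=-\mathrm{erf}[(\xi'-\xi)/2].$$

For a smooth form $u$, let $[u]_n$ be the derivative $\partial_{\xi_0}^0\partial_{\xi_1}^1\cdots\partial_{\xi_n}^n$ of its component of degree $n+1$, taken at the origin. Let $\partial u$ be its derivative under a common shift of all $\xi$'s.

Appendix A proves the following. Suppose $U_\nu=u$ is smooth on a finite window containing the support of $B$. If $B$ has the parity of $\nu$ and order $n$, then

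$$\nu(B)=N_n\,\epsilon^{n(n+1)/2}\Big\{\sum_{\mathbf y}fV\,\big([u]_n+\epsilon\bar y\,[\partial u]_n\big)+O(\epsilon^2)\Big\},\qquad N_n=\frac{(-1)^{n(n+1)/2}}{2^n\prod_{j<n}j!}. \tag{11}$$

For $n=0$ the $\bar y$ term is absent and the remainder is $O(\epsilon)$. The remainder is always smooth in $\epsilon$. The formula also applies, with $f=0$, to observables of higher order.

#### 3. The limit $t\to\infty$

Three formal sums control this limit:

$$M=\sum_js_j,\qquad J_x=\sum_j(j-x)s_j,\qquad W=\sum_{j<l}(l-j)s_js_l . \tag{12}$$

Functionals are applied to them term by term. Appendix B shows that the resulting series converge absolutely. It also shows that at fixed $t_w$, with $g(\xi)=e^{-\xi^2/2}/\sqrt{2\pi}$,

$$p_\tau Q=\begin{cases}\epsilon\,\nu(M)\,g-\epsilon^2\nu(J_0)\,g'+O(\epsilon^3)&\text{for spin }B,\\ \epsilon^3\nu(W)\,g'\wedge g+O(\epsilon^4)&\text{for defect }B.\end{cases} \tag{13}$$

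Let $A$ be regular, of order $m$ and of the same parity as $B$. With $g_\eta(\xi)=g(\xi-\eta)$, define

$$a_m(\eta)=[(1+\iota)\,g_\eta\,e^\kappa]_m,\qquad d_m(\eta)=[(1+\iota)\,g_\eta'\wedge g_\eta\,e^\kappa]_m . \tag{14}$$

Appendix B shows that $d_m$ never vanishes, and that $a_m$ is a nonzero multiple of $gH_m$, with $H_m$ the Hermite polynomial. Applying Eq. (11) to $A$, and using $\partial\iota=\partial\kappa=0$, we get

$$\frac{\nu(P_\tau A)}{N_m\Sigma_A\,\epsilon^{m(m+1)/2}}=\begin{cases}\epsilon^3\,[d_m(0)\,\nu(W)+O(\epsilon)]&\text{defect},\\ \epsilon\,[a_m(0)\,\nu(M)+O(\epsilon)]&\text{spin, }m\text{ even},\\ \epsilon^2\,[a_m'(0)\,\nu(J_{x_A})+O(\epsilon)]&\text{spin, }m\text{ odd}.\end{cases} \tag{15}$$

In the last line $a_m(0)=0$, and the $\bar y$ term of Eq. (11) turns $J_0$ into $J_{x_A}$.

Each prefactor is nonzero and is the same for $\nu_R$ and $\nu_C$. Let $\Phi$ denote $W$, $M$ or $J_{x_A}$ in the three cases. For local $O$,
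$$\partial_{t_w}\langle O;B\rangle=\nu_C(O)+\langle\mathcal LO;B\rangle .$$
On one or two spins $\mathcal L$ acts as half the lattice Laplacian, and $\langle s_js_j;B\rangle=0$. The coefficients in Eq. (12) are harmonic, and $l-j$ vanishes on the diagonal. Summation by parts therefore gives $\langle\mathcal L\Phi;B\rangle=0$. We conclude that

$$\boxed{X(\infty,t_w)=\frac{\nu_R(\Phi)}{\partial_{t_w}\langle\Phi;B\rangle}} \tag{16}$$

at every $t_w$ for which the denominator is nonzero. Here $B$ need not be regular. Equation (16) is an exact lattice counterpart of the short-time expansion of field theory [9,12].

For coherent functions, $d_m(0)$ and $a_m(0)$ are replaced by $\epsilon^{-1}\int d_m$ and $\epsilon^{-1}\int a_m$, which are nonzero in the first two cases (Appendix B). Coherent and incoherent measurements thus give the same $X(\infty,t_w)$ for all regular defect observables, and for all regular spin observables of even order. For spin observables of odd order we consider incoherent functions only.

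#### 4. Equal-time averages

From now on $\epsilon=t_w^{-1/2}$. Let $S_i=\sum_j|j-i|s_j$ and

$$\rho_n=N_n\,[(1+\iota)e^\kappa]_n\;t_w^{-n(n+1)/4},\qquad \gamma_n=\frac{\Gamma(\frac n2+1)}{\Gamma(\frac{n+1}2)} . \tag{17}$$

All $\rho_n$ are nonzero. The first three are $\rho_0=1$, $\rho_1=1/(2\sqrt{\pi t_w})$ and $\rho_2=1/(8\sqrt\pi\,t_w^{3/2})$.

Appendix C derives the following expansions. For a defect observable of order $n$,

$$\langle B\rangle=\rho_n\,[\Sigma_B+O(\epsilon^2)], \tag{18}$$

$$\langle W;B\rangle=\rho_nt_w^{3/2}\,[\sigma_n\Sigma_B+O(\epsilon)],\qquad \sigma_n=\begin{cases}-\frac83(n+2)\gamma_n&n\text{ odd},\\ \frac83\,n(n+1)/\gamma_n&n\text{ even}.\end{cases} \tag{19}$$

For a spin observable of even order,

$$\langle MB\rangle=\rho_nt_w^{1/2}\,[4\gamma_n\Sigma_B+O(\epsilon)],\qquad \langle S_iB\rangle=\rho_nt_w\,[2(n+1)\Sigma_B+O(\epsilon)], \tag{20}$$

where the last remainder is $O(\epsilon^2)$ if $n\ge2$. For a spin observable of odd order,

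$$\langle J_xB\rangle=\rho_nt_w\,[-2(n+1)\Sigma_B+O(\epsilon)],\qquad \langle S_iB\rangle=\rho_nt_w^{1/2}\Big[4\gamma_n\sum_{\mathbf y}fV(i-\bar y)+O(\epsilon)\Big]. \tag{21}$$

The remainders are smooth in $\epsilon$, so these expansions may be differentiated in $t_w$. This gives the denominator of Eq. (16).

For the numerator, note that $4w_i(1-w_i)$ is the indicator that site $i$ is adjacent to exactly one wall. The observable $B_i=4w_i(1-w_i)s_i\Delta_iB$ has the parity opposite to $B$, and order at least $n$. Its wall function is $s_i(\mathbf y)[f(\mathbf y^i)-f(\mathbf y)]$ when $i$ is adjacent to exactly one wall, and zero otherwise. Equation (6) becomes

$$\nu_R(M)=-\tfrac12\sum_i\langle B_i\rangle,\qquad \nu_R(J_x)=-\tfrac12\sum_i(i-x)\langle B_i\rangle,\qquad \nu_R(W)=-\tfrac12\sum_i\langle S_iB_i\rangle . \tag{22}$$

These finite sums are again evaluated by Eqs. (18)–(21).

### B. Spin observables

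Let $A=B$ be regular and of order $n$. The sign $\simeq$ denotes the leading term as $t_w\to\infty$.

#### 1. Order zero

Here $\Phi=M$, and Eq. (20) gives $\partial_{t_w}\langle MB\rangle\simeq2f(\emptyset)/\sqrt{\pi t_w}$. The $B_i$ have order at least one, so by Eq. (18)
$$\nu_R(M)\simeq\rho_1\sum_y[f(y+1)-f(y)]=2\rho_1f(\emptyset).$$
Hence $X^\infty=\frac12$, in agreement with Ref. [2].

#### 2. Odd order

Here $\Phi=J_{x_B}$. Equations (18), (21) and (22) give
$$\nu_R(\Phi)\simeq-\tfrac12\rho_n\Sigma_B\,D[i-x_B],\qquad \partial_{t_w}\langle\Phi B\rangle\simeq\tfrac12(n+1)(n^2+n-4)\,\rho_n\Sigma_B .$$
Therefore

$$\boxed{X^\infty=-\frac{D[i-x_B]}{(n+1)(n^2+n-4)}} \tag{23}$$

#### 3. Even order $n\ge2$

Again $\Phi=M$, but now
$$\nu_R(M)\simeq-\tfrac12\rho_n\Sigma_B\,D[1],\qquad \partial_{t_w}\langle MB\rangle\simeq-(n-1)(n+2)\gamma_n\,\rho_nt_w^{-1/2}\,\Sigma_B .$$
Therefore

$$\boxed{X(\infty,t_w)=\frac{D[1]}{2(n-1)(n+2)\gamma_n}\,\sqrt{t_w}+O(1)} \tag{24}$$

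The FDR diverges unless $D[1]=0$. In that case the $O(\epsilon^2)$ remainder in Eq. (18) gives $X^\infty=0$.

### C. Defect observables

Let $B$ be regular and of order $n$. Since $\Phi=W$, the results hold for $A=B$ and for any other regular defect observable $A$.

#### 1. Odd order

The power of $t_w$ in Eq. (19) is $\frac32-\frac14n(n+1)=-\frac14(n-2)(n+3)$. Together with Eqs. (21) and (22) this gives
$$\nu_R(W)\simeq-2\gamma_n\rho_nt_w^{1/2}\,\Sigma_B\,D[i-\bar y],$$
$$\partial_{t_w}\langle W;B\rangle\simeq\tfrac23(n-2)(n+2)(n+3)\,\gamma_n\rho_nt_w^{1/2}\,\Sigma_B .$$
Therefore

$$\boxed{X^\infty=-\frac{3\,D[i-\bar y]}{(n-2)(n+2)(n+3)}} \tag{25}$$

For $n=1$ the factor $(i-\bar y)s_i$ always equals $-\frac12$. The sum in Eq. (5) then telescopes to zero, which recovers the value $X^\infty=0$ of Ref. [2].

#### 2. Even order $n\ge4$

Equations (19), (20) and (22) give
$$\nu_R(W)\simeq-(n+1)\rho_nt_w\,\Sigma_B\,D[1],$$
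$$\partial_{t_w}\langle W;B\rangle\simeq-\frac{2n(n+1)(n-2)(n+3)}{3\gamma_n}\,\rho_nt_w^{1/2}\,\Sigma_B .$$
Therefore

$$\boxed{X(\infty,t_w)=\frac{3\gamma_n\,D[1]}{2n(n-2)(n+3)}\,\sqrt{t_w}+O(1)} \tag{26}$$

If $D[1]=0$, the improved remainder in Eq. (20) gives $X^\infty=0$.

#### 3. Order two

The numerator is as above, but the leading term of Eq. (19) is now constant in time. Appendix C gives the next term:

$$\langle W;B\rangle=\Sigma_B-\frac{3}{2\sqrt{\pi t_w}}\sum_{\mathbf y}fV^2+O(t_w^{-1}). \tag{27}$$

Provided $\sum fV^2\ne0$, it follows that

$$X(\infty,t_w)=-\frac{\Sigma_B\,D[1]}{2\sum_{\mathbf y}fV^2}\;t_w+O(\sqrt{t_w}). \tag{28}$$

Pairs of walls were studied in Ref. [5], which provides a check. For $A=B=b_yb_{y+1}$ one has $D[1]=-6$, and our formulas give, for $t\to\infty$ followed by $t_w\to\infty$,
$$R\simeq-\frac1{8\pi t^3}\,\frac9{4\sqrt{\pi t_w}},\qquad \partial_{t_w}C\simeq-\frac1{8\pi t^3}\,\frac{3}{4\sqrt\pi\,t_w^{3/2}},$$
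so that $X\simeq3t_w$. Expanding the exact Bessel-function expressions of Ref. [5] gives the same two amplitudes.

### D. Physical discussion

Take $n$ adjacent walls, with or without the spin on their left as a factor. Only four terms contribute to Eq. (5): either outer wall can step away from the cluster or back into it. Measured from the center of the cluster, the flipped site is at $\pm n/2$. A step away multiplies $V$ by $n$ and shifts $\bar y$ by $\pm1/n$.

For odd $n$ this gives
$$D[i-\bar y]=2\Big[\frac n2+n\Big(\frac n2-\frac1n\Big)\Big]=(n-1)(n+2),\qquad D[i-x_B]=n(n+1),$$
which proves Eq. (1). For even $n$ it gives $D[1]=-2(n+1)$. The leading behavior of $X(\infty,t_w)$ is therefore:

| $n$ | defect observable | spin observable |
|---|---|---|
| 1 | $0$ | $1/2$ |
| 2 | $3t_w$ | $-\frac38\sqrt{\pi t_w}$ |
| 3 | $-1$ | $-3/8$ |
| 4 | $-\frac57\sqrt{t_w/\pi}$ | $-\frac5{48}\sqrt{\pi t_w}$ |
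| 5 | $-1/2$ | $-5/26$ |

The order alone does not fix $X^\infty$. For $b_yb_{y+2}b_{y+4}$, Eq. (5) gives $\Sigma_B=16$ and $D[i-\bar y]=15/2$, so $X^\infty=-\frac34$ instead of $-1$. Both $\Sigma_B$ and $\Sigma_BD[i-\bar y]$ are linear in $B$. Hence, for any real $\beta$,

$$B=\frac\beta2\,b_yb_{y+1}b_{y+2}+\frac{1-\beta}{16}\,b_yb_{y+2}b_{y+4}\qquad\text{has}\qquad X^\infty=-\frac{3+\beta}4 . \tag{29}$$

Thus *every real number is the asymptotic FDR of a regular observable of six consecutive spins*. The members of this family share the same symmetry and the same decay exponents of $C$. Neither property can therefore define a class with a common effective temperature. Passing to coherent functions does not help, since they give the same values.

The alternation with $n$ has a simple interpretation. For even $n$ the two large domains next to the cluster have the same sign, and moving a wall changes $W$ by an amount of order $t_w$ on average. For odd $n$ their contributions cancel, leaving order $t_w^{1/2}$. That is just the size needed for a finite FDR.

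## III. The soft-spin Ising model in $d\ge2$

No exact solution is available here, but two exact identities suffice to test the uniqueness of $T_{\rm eff}$. Consider
$$\mathcal H=\frac12\sum_{\langle i,j\rangle}(\phi_i-\phi_j)^2+\sum_i\Big(\frac r2\phi_i^2+\frac u4\phi_i^4\Big),\qquad u>0,$$
with Langevin dynamics. The force is $F_i=-\partial_i\mathcal H$, where $\partial_i=\partial/\partial\phi_i$, and the generator is $\mathcal L=\sum_i(T\partial_i^2+F_i\partial_i)$.

Fix any measured observable $A$, and label two-time functions by $B$. On a finite lattice, with $O=P_\tau A$, the steps leading to Eq. (6) give
$$R_B=T\sum_i\langle\partial_iB\,\partial_iO\rangle,\qquad \partial_{t_w}C_B=C_{\mathcal LB}+2R_B .$$
The second relation is well known [13]. For $B=\phi_j$ we have $\mathcal LB=F_j$. Moreover, $\partial_jF_i=\partial_iF_j$ implies
$$\partial_{t_w}R_{\phi_j}=T\langle(\mathcal L\partial_j-\partial_j\mathcal L)O\rangle=-T\sum_i\langle\partial_iF_j\,\partial_iO\rangle .$$
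Thus, both for a single site $j$ and after summing over $j$,

$$C_F=\partial_{t_w}C_\phi-2R_\phi,\qquad R_F=-\partial_{t_w}R_\phi . \tag{30}$$

To pass to long times we make three assumptions.

1. The thermodynamic limit exists for the two-time functions and their $t_w$-derivatives.
2. The limits $X_\phi^\infty$ and $X_F^\infty$ are finite and nonzero, and the limit $t\to\infty$ is locally uniform in $t_w$.
3. The response ages: $R_\phi(t,2t_w)/R_\phi(t,t_w)\to2^{-\theta}$ in the same double limit, with $\theta\ne0$.

The third is the standard initial-slip scaling [12]. For the Ising class, $\theta=(4-d)/12+\dots$ near four dimensions, and numerical estimates give $\theta\approx0.38$ in $d=2$ [11].

Equation (30) implies
$$\partial_{t_w}\big(R_\phi/X_\phi\big)=\big(2-1/X_F\big)\,\partial_{t_w}R_\phi .$$
By assumption 2, $\partial_{t_w}R_\phi=-R_F$ does not vanish on $[t_w,2t_w]$ when $t_w$ and then $t$ are large. Cauchy's mean value theorem then provides a time $t^*$ in this interval with
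$$\frac{R_\phi}{X_\phi}\Big|_{t_w}^{2t_w}=\Big(2-\frac1{X_F(t,t^*)}\Big)\,R_\phi\Big|_{t_w}^{2t_w}.$$
Divide by $R_\phi(t,t_w)$, take the double limit and cancel the factor $2^{-\theta}-1$. The result is

$$\frac1{X_\phi^\infty}+\frac1{X_F^\infty}=2,\qquad\text{that is,}\qquad T_{\rm eff}^\phi+T_{\rm eff}^F=2T . \tag{31}$$

The two effective temperatures can coincide only at the bath temperature. If the estimate $X_\phi^\infty\approx0.34$ of Ref. [2] carries over to soft spins in $d=2$, as universality suggests, then $X_F^\infty\approx-1.06$.

## IV. Summary and discussion

For the Glauber-Ising chain, Eq. (16) reduces the long-time FDR to equal-time averages. Equations (23)–(26) and (28) evaluate it at every order. The two-class picture of Ref. [2] holds at orders zero and one. At odd orders from three on, $X^\infty$ is finite but depends on the arrangement of the walls, and it covers the whole real line. At nonzero even orders the FDR generically diverges. These results use no scaling assumption. They do not cover observables with $\Sigma_B=0$, and they leave the limit undetermined for defect observables of order two with $D[1]=0$ or $\sum fV^2=0$.

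For soft spins, Eq. (31) excludes a common finite $X^\infty\ne0,1$ for all local observables, without any expansion in $4-d$. This conclusion is conditional on the assumptions of Sec. III. The force is also a special combination of local fields, so the argument does not decide whether the energy and the magnetization have equal $X^\infty$ in $d=2$.

## Appendix A: Short-distance expansion

Substitute $q=\epsilon p$ in Eq. (9). The integrand becomes smooth and even in $\epsilon$. Since $1-\cos q\ge2q^2/\pi^2$ on $[-\pi,\pi]$, each of its derivatives is bounded by a polynomial times a Gaussian in $p$. The endpoints $\pm\pi/\epsilon$ contribute less than any power of $\epsilon$. We may therefore differentiate under the integral, and $K_t=\kappa+O(\epsilon^2)$ with

$$\kappa(\xi,\xi')=-\frac1\pi\int dp\;e^{-p^2}\,\frac{\sin[p(\xi'-\xi)]}p=-\mathrm{erf}\,\frac{\xi'-\xi}2 . \tag{A1}$$

The same argument applies to all Fourier integrals below.

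We now prove Eq. (11). Every Taylor polynomial of an antisymmetric function is divisible by $V$. In degree $n+1$ this gives

$$u(\epsilon\mathbf x)=\frac{\epsilon^{n(n+1)/2}\,V(\mathbf x)}{\prod_{j\le n}j!}\Big\{[u]_n+\epsilon\bar x\,[\partial u]_n+O(\epsilon^2)\Big\}. \tag{A2}$$

The second coefficient is identified by a common shift, which leaves $V$ unchanged.

Consider configurations with at most $n$ walls in the window. Then $E_{x_0\dots x_n}$ vanishes unless the leftmost spin is $+1$ and there are exactly $n$ walls $\mathbf y'$, which must interlace the $x_a$. For a leftmost spin $+1$ and $n$ walls, the antisymmetric extension of $E$ is thus
$$E_{x_0\dots x_n}=\det\big[\mathbb 1(x_a>y_b')\big]_{a,b=0}^n,\qquad y_0'=-\infty .$$
Take the difference between $x_a=y_a+\frac12$ and $x_a=y_a-\frac12$ for each $a=1,\dots,n$. The determinant becomes $\delta_{\mathbf y,\mathbf y'}$.

Consequently $B$ is the sum of three pieces: these differences weighted by $f(\mathbf y)$, their spin-reversed copy with the sign required by parity, and an observable of higher order. The first two pieces have the same value under $\nu$.

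The same differences map $V(\mathbf x)$ to $n!\,V(\mathbf y)$ and $V(\mathbf x)\bar x$ to $n!\,V(\mathbf y)\bar y$. This follows by column operations on
$$V(\mathbf x)=\det[1,x_a,\dots,x_a^n],\qquad (n+1)V(\mathbf x)\bar x=\det[1,x_a,\dots,x_a^{n-1},x_a^{n+1}].$$
Equations (8) and (A2) now give the terms displayed in Eq. (11). By downward induction on the order, which is bounded in a finite window, the third piece is smaller by a factor $\epsilon^{n+1}$. The same induction writes $\nu(B)$ as a finite linear combination of values of $u$, so the remainder is smooth.

## Appendix B: Long-time amplitudes

*Decay of $Q$.* The functionals in Eq. (6) are finite linear combinations of functionals obtained from $\langle\,\cdot\,\rangle$ by flipping spins and multiplying by spins. A flip acts on $Z$ as $\psi_i\to-\psi_i$. Multiplication by $s_i$ acts as $\psi_i+\partial/\partial\psi_i$, followed by $\psi_x\to-\psi_x$ for all $x<i$.

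Write $c=c_{t_w}$. Acting on $e^c$, the flip, the derivative and the sign change produce the respective factors
$$\exp\Big[-2\psi_i\sum_xc(i,x)\psi_x\Big],\qquad \sum_xc(i,x)\psi_x,\qquad \exp\Big[-2\sum_{x<i\le x'}c(x,x')\psi_x\psi_{x'}\Big].$$
At finite time, $c(x,x')$ decays faster than any power of $|x-x'|$. Each factor therefore has rapidly decaying coefficients in every degree, and so does $Q$.

*Proof of Eq. (13).* The Fourier transform $\hat Q_k$ of the component of degree $k$ is smooth and antisymmetric. It thus vanishes to order $k(k-1)/2$ at the origin. Rescaling the $k$ momenta gives
$$p_\tau Q_k=O(\epsilon^{k(k+1)/2}).$$
The form $Q$ has the parity of $B$, and $Q_0=\nu(1)=0$. Its lowest component is therefore $Q_1(x)=\nu(s_x)$ or $Q_2(x,x')=\nu(s_xs_{x'})$, with
$$\hat Q_1=\nu(M)-iq\,\nu(J_0)+O(q^2),\qquad \hat Q_2=i(q_1-q_2)\,\nu(W)+O(q^2).$$
This proves Eq. (13).

Summing over translations sets the total momentum to zero and removes one integration. Each component of $p_\tau Q$ then gains a factor $\epsilon^{-1}$, and its leading term is integrated over a common shift $\eta$. This proves the rule stated for coherent functions.

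*The amplitudes.* The forms $\kappa$ and $g_\eta$ result from $-\omega$ and $\delta(\xi-\eta)$ by convolution with $g$ in each argument. The $a$-th derivative of $g(\xi-z)$ at $\xi=0$ is $g(z)$ times a monic polynomial of degree $a$. Hence, if $u$ results from $u^0$ by this convolution,
$$[u]_m=\int_{z_0<\dots<z_m}V(\mathbf z)\prod_bg(z_b)\;u^0(\mathbf z)\,d\mathbf z .$$
On ordered arguments, the coefficients of $(1+\iota)e^{-\omega}$ are $\pm1$, with a sign that depends only on the degree. Therefore
$$a_m(\eta)=\pm g(\eta)\int_{z_1<\dots<z_m}V(\mathbf z)\prod_b(\eta-z_b)\,g(z_b)\,d\mathbf z,$$
$$d_m(\eta)=\pm g(\eta)^2\int_{z_1<\dots<z_{m-1}}V(\mathbf z)\prod_b(\eta-z_b)^2g(z_b)\,d\mathbf z .$$
The second integral is strictly positive, so $d_m(0)$ and $\int d_m$ are nonzero.

In the first integral, $V\prod g$ is proportional to the eigenvalue density of a real symmetric matrix $Y$ with weight $e^{-\mathrm{Tr}\,Y^2/2}$, as is familiar for non-colliding walkers [14]. The off-diagonal entries have variance $\frac12$. When $\det(\eta-Y)$ is expanded over permutations and averaged, only involutions survive, giving
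$$\sum_j\Big(-\frac14\Big)^j\frac{m!\,\eta^{m-2j}}{j!\,(m-2j)!}=2^{-m}H_m(\eta).$$
For even $m$, both $H_m(0)$ and $\int gH_m=m!/(m/2)!$ are nonzero. For odd $m$, $H_m(0)=0$ and $H_m'(0)\ne0$.

## Appendix C: Equal-time averages

Equation (18) is Eq. (11) with $u=(1+\iota)e^{K_{t_w}}$. For the other averages, choose a window $\Lambda=\{-L,\dots,L\}$ containing the site $i$ and the support of $B$.

### 1. Sums over distant spins

Write $c_j(x)=c(j,x)$, and $c(r)=\langle s_0s_r\rangle$ for $r>0$. Expanding the Pfaffians along the rows of sites outside $\Lambda$ gives two rules for functionals of observables $O$ supported in $\Lambda$.

- For $j\notin\Lambda$, the functional $\langle s_jO\rangle$ has $Z=Qe^c$ with $Q(x)=c(|x-j|)$.
- For $j<l$, both outside $\Lambda$, the functional $\langle s_js_l;O\rangle$ has $Q=-c_j\wedge c_l$.

The equation $\dot c(r)=c(r+1)+c(r-1)-2c(r)$, with $c(0)=1$, implies $\sum_{r>0}rc(r)=t_w$. Summed over all sites, $\sum_jc_j=0$ and $\sum_jjc_j=-2t_w$. Subtracting the sites of $\Lambda$, and using $c=\omega+K$, we find for $x\in\Lambda$

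$$\alpha_0\equiv\sum_{j\notin\Lambda}c_j=-2x-\sum_{j\in\Lambda}K(j,x)=-\epsilon^{-1}\big[2\xi-\epsilon|\Lambda|\,\mathrm{erf}(\xi/2)+O(\epsilon^2)\big],$$
$$\alpha_1\equiv\sum_{j\notin\Lambda}jc_j=-2t_w-x^2+L(L+1)-\sum_{j\in\Lambda}jK(j,x)=-\epsilon^{-2}\big[v+O(\epsilon^2)\big],$$

where $v(\xi)=2+\xi^2$. The parts of $S_i$ and $W$ that involve only spins outside $\Lambda$ therefore have

$$Q_{S_i}=i\alpha_0-\alpha_1=\epsilon^{-2}\big[v-2\epsilon i\xi+O(\epsilon^2)\big], \tag{C1}$$
$$Q_W=\alpha_1\wedge\alpha_0=\epsilon^{-3}\big[v\wedge\big(2\xi-\epsilon|\Lambda|\,\mathrm{erf}(\xi/2)\big)+O(\epsilon^2)\big]. \tag{C2}$$

In Eq. (C1), $i$ is the site index. For the outside parts of $M$ and $J_0$,
$$Q_M=2\sum_{r>0}c(r)-\sum_{r=1}^{L-x}c(r)-\sum_{r=1}^{L+x}c(r),\qquad Q_J=xQ_M+\sum_{r=1}^{L+x}rc(r)-\sum_{r=1}^{L-x}rc(r).$$
The infinite sum is fixed by the magnetization variance [2],
$$1+2\sum_{r>0}c(r)=e^{-2t_w}\big\{I_0(2t_w)+4t_w[I_0(2t_w)+I_1(2t_w)]\big\}=\epsilon^{-1}\big[4/\sqrt\pi+O(\epsilon^2)\big].$$
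The finite sums can be performed under the integral in Eq. (9). This gives smooth forms with

$$Q_M=\epsilon^{-1}[\lambda+O(\epsilon)],\qquad Q_J=\epsilon^{-2}[\lambda_1+O(\epsilon)], \tag{C3}$$

where
$$\lambda(\xi)=\frac4{\sqrt\pi}+2\int_0^\xi\mathrm{erf}(z/2)\,dz,\qquad \lambda_1(\xi)=\int_0^\xi\lambda(z)\,dz .$$

### 2. Determinants

To use Eq. (11) we need the ratios
$$\{Q\}=\frac{[(1+\iota)Qe^\kappa]_n}{[(1+\iota)e^\kappa]_n}.$$
Encode derivatives at the origin by anticommuting variables $\bar\chi_a,\chi_a$, mapping a one-form $u$ to
$$\sum_a(-1)^a\big[u^{(2a)}(0)\,\bar\chi_a+u^{(2a+1)}(0)\,\chi_a\big].$$
Up to a sign that cancels in the ratio, $[\,\cdot\,]_n$ is the coefficient of the product of the first $n+1$ variables in the list $\bar\chi_0,\chi_0,\bar\chi_1,\chi_1,\dots$ By Eq. (A1),

$$\kappa\mapsto-\frac1\pi\sum_{a,b}\Gamma(a+b+\tfrac12)\,\bar\chi_a\chi_b,\qquad \iota\mapsto\bar\chi_0,\qquad \xi\mapsto\chi_0,\qquad v\mapsto2(\bar\chi_0-\bar\chi_1),$$
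$$\lambda\mapsto-\frac2\pi\sum_a\Gamma(a-\tfrac12)\,\bar\chi_a,\qquad \lambda_1\mapsto-\frac2\pi\sum_a\Gamma(a-\tfrac12)\,\chi_a .$$

Since $\Gamma(z+b)/\Gamma(z)$ is a monic polynomial of degree $b$,

$$\det[\Gamma(z_a+b)]_{a,b=0}^{N-1}=V(\mathbf z)\prod_a\Gamma(z_a). \tag{C4}$$

Apply this to the $N\times N$ matrix $\Gamma(a+b+\alpha)$ and to its minors. The matrix is invertible for the values of $\alpha$ used below, which shows that $\rho_n\ne0$. The entries $(0,0)$ and $(0,1)$ of its inverse are

$$e_N(\alpha)=\frac{\Gamma(N+\alpha)}{\Gamma(N)\Gamma(\alpha)\Gamma(\alpha+1)}\qquad\text{and}\qquad-\frac{N-1}{\alpha+1}\,e_N(\alpha). \tag{C5}$$

*Odd order, $n=2N-1$.* There are $N$ variables of each type, and the relevant matrix has $\alpha=\frac12$. A one-form $Q$ is accompanied by $\iota\mapsto\bar\chi_0$, so $\{v\}=\{\lambda\}=0$. Equation (C5) gives
$$\{\xi\}=-\pi e_N(\tfrac12)=-2\gamma_n,\qquad \{v\wedge\xi\}=2\{\xi\}\big[1+\tfrac23(N-1)\big]=-\tfrac43(n+2)\gamma_n .$$
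For $\lambda_1$, row $0$ of the matrix is replaced by $2\Gamma(b-\frac12)$. By Eq. (C4),
$$\{\lambda_1\}=2N\,\Gamma(-\tfrac12)/\Gamma(\tfrac12)=-2(n+1).$$

*Even order, $n=2N$.* There is one extra barred variable, so $\{\xi\}=0$. A one-form $\sum_au_a\bar\chi_a$ gives the determinant of the matrix $\Gamma(a+b-\frac12)$ of size $N+1$, with column $0$ replaced by $u_a$. The denominator corresponds to $u_a=\delta_{a,0}$. Hence
$$\{v\}=2(1+2N)=2(n+1),\qquad \{\lambda\}=-\frac{2}{\pi e_{N+1}(-\frac12)}=4\gamma_n .$$
In $\{v\wedge\xi\}$ the variable $\bar\chi_0$ is supplied by $\iota$, and the remaining matrix has $\alpha=\frac32$. Thus
$$\{v\wedge\xi\}=2\pi e_N(\tfrac32)=\frac{4n(n+1)}{3\gamma_n}.$$

### 3. Collecting the terms

Insert Eqs. (C1)–(C3) into Eq. (11). Since $\partial v=2\xi$, the outside part of $S_i$ contributes, for $n\ge1$,
$$\rho_nt_w\Big[\sum_{\mathbf y}fV\big(\{v\}+2\epsilon(\bar y-i)\{\xi\}\big)+O(\epsilon^2)\Big].$$
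The outside parts of $M$, $J_x$ and $W$ contribute, to leading order, $\rho_n\Sigma_B$ times $t_w^{1/2}\{\lambda\}$, $t_w\{\lambda_1\}$ and $2t_w^{3/2}\{v\wedge\xi\}$, respectively.

Multiplying $B$ by spins in $\Lambda$ does not lower its order. Terms with all spins inside $\Lambda$ are therefore $O(\rho_n)$. Terms of $W$ with one spin inside and one outside are $O(\rho_nt_w)$, by Eq. (C1). This proves Eqs. (19)–(21).

For Eq. (27) we keep one more order at $n=2$. Here $\{v\wedge\xi\}=4\sqrt\pi$, and $\mathrm{erf}(\xi/2)$ enters only through its linear term $\xi/\sqrt\pi$. The shift term vanishes, because $\partial(v\wedge\xi)=v\wedge\iota$ is multiplied by $\iota$. The terms with both spins outside thus give
$$\rho_2\Sigma_B\big(8\sqrt\pi\,t_w^{3/2}-4|\Lambda|t_w\big).$$

A two-wall configuration has $\sum_{j\in\Lambda}s_j=|\Lambda|-2V$. Apply Eq. (20) to $s_jB$, and also to $s_j$ for the disconnected part. The terms with one spin inside give
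$$\rho_2t_w\sum_{\mathbf y}fV\,\big[6(|\Lambda|-2V)-2|\Lambda|\big].$$
All other contributions are $O(\rho_2t_w^{1/2})$. The window size cancels, as it must, and Eq. (27) follows.

## References

[1] L. F. Cugliandolo, J. Kurchan and L. Peliti, Phys. Rev. E **55**, 3898 (1997).

[2] P. Mayer, L. Berthier, J. P. Garrahan and P. Sollich, Phys. Rev. E **68**, 016116 (2003).

[3] C. Godrèche and J.-M. Luck, J. Phys. A **33**, 1151 (2000); E. Lippiello and M. Zannetti, Phys. Rev. E **61**, 3369 (2000).

[4] P. Mayer and P. Sollich, J. Phys. A **37**, 9 (2004); cond-mat/0307214.

[5] P. Mayer and P. Sollich, Phys. Rev. E **71**, 046113 (2005); cond-mat/0405711.

[6] P. Mayer and P. Sollich, J. Phys. A **40**, 5823 (2007); cond-mat/0702618.

[7] D. Bedeaux, K. E. Shuler and I. Oppenheim, J. Stat. Phys. **2**, 1 (1970); B. U. Felderhof, Rep. Math. Phys. **1**, 215 (1971); B. Derrida and R. Zeitak, Phys. Rev. E **54**, 2513 (1996). The Grassmann generating function is due to M. A. Aliev, Phys. Lett. A **241**, 19 (1998).

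[8] R. Munasinghe, R. Rajesh, R. Tribe and O. Zaboronski, Commun. Math. Phys. **268**, 717 (2006); R. Tribe and O. Zaboronski, Electron. J. Probab. **16**, 2080 (2011).

[9] P. Calabrese and A. Gambassi, J. Stat. Mech. P07013 (2004); cond-mat/0406289.

[10] A. Annibale and P. Sollich, J. Phys. A **39**, 2853 (2006).

[11] P. Calabrese and A. Gambassi, J. Phys. A **38**, R133 (2005); cond-mat/0410357.

[12] H. K. Janssen, B. Schaub and B. Schmittmann, Z. Phys. B **73**, 539 (1989).

[13] L. F. Cugliandolo, J. Kurchan and G. Parisi, J. Phys. I France **4**, 1641 (1994); M. Baiesi, C. Maes and B. Wynants, J. Stat. Phys. **137**, 1094 (2009).

[14] M. Katori and H. Tanemura, Phys. Rev. E **66**, 011105 (2002).
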